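# A two-set Kannan–Lovász–Simonovits lemma, dilations of symmetric convex sets, and the optimal rate in Offord's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large can two subsets of a convex body be if no segment contains much of both? We give the exact answer, in every dimension, when "much of both" is specified by an arbitrary decreasing convex curve. The geometric KLS lemma of Nazarov, Sodin and Volberg, together with its sharp dimensional form due to Bobkov–Nazarov and Fradelizi, is the case of a broken line with one corner.

We also show that for an even log-concave measure and the complement of a symmetric convex set, the exponent $\lambda$ of the geometric KLS lemma can be raised to $2\lambda-1$. This gives the best constants in the Khinchin–Kahane inequalities for such measures. Finally, the two-set lemma doubles the exponential rate in the Nazarov–Sodin–Volberg estimate for zeroes of random analytic functions, and the new rate is optimal for every test function.

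## §1. The two-set Kannan–Lovász–Simonovits lemma

Fix $s\in(-\infty,\frac12]$ and put $M(u,v;t)=\big((1-t)u^s+tv^s\big)^{1/s}$. For $s=0$, all formulae are understood as limits. A probability measure $\mu$ on $\mathbb R^n$ is *$s$-concave* if
$$\mu\big((1-t)X+tY\big)\ge M\big(\mu(X),\mu(Y);t\big),\qquad 0<t<1,$$
for all compact sets $X,Y$ of positive measure. The value $s=0$ gives the log-concave measures, and the normalized volume on a convex body in $\mathbb R^n$ is $\frac1n$-concave. By Borell's theorem [CM1], an $s$-concave measure has a density on the affine hull of its support.

Our model is the $s$-concave measure on $[0,\infty)$ that gives the ray $[t,\infty)$ the mass
$$N(t)=(1-st)_+^{1/s}.$$
For $0\le p<1$, define $\tau=\tau(p)$ by $N(\tau)=1-p$. For a convex function $h:[0,1]\to\mathbb R$ and $0<p<1$, let
$$Th(p)=\int_0^\infty h\big(\min\{1,\tau/t\}\big)\,t\,N''(t)\,dt .$$
In the log-concave case, $\tau=\log\frac1{1-p}$ and $N''(t)=e^{-t}$.

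Given two sets $A,B$ and a non-degenerate segment $J$, we write
$$\alpha_J=\frac{|A\cap J|}{|J|},\qquad \beta_J=\frac{|B\cap J|}{|J|},$$
where $|\cdot|$ is length.

**Theorem (the two-set lemma):** *Let $\mu$ be an $s$-concave probability measure carried by a closed convex set $F\subset\mathbb R^n$. Let $A,B\subset F$ be disjoint Borel sets of measures $p,q>0$. Let $h,k:[0,1]\to[0,\infty)$ be convex and non-increasing. If*
$$\beta_J\le h(\alpha_J)\quad\text{and}\quad \alpha_J\le k(\beta_J)\qquad\text{for every segment }J\subset F, \tag{1}$$
*then*
$$q\le Th(p)\qquad\text{or}\qquad p\le Tk(q). \tag{2}$$

*Moreover, let $h$ be any convex decreasing bijection of $[0,1]$ and let $k=h^{-1}$, so that the two conditions in* (1) *coincide. Then every pair $(p,q)\in(0,1)^2$ satisfying* (2) *is a limit of pairs $(\mu(A),\mu(B))$ for which* (1) *holds. If $s=\frac1n$, one can take for $\mu$ the normalized volume on a cone in $\mathbb R^n$.*

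**Remark:** Let us see how the known inequalities are contained in this one. For a closed set $E\subset F$ and $\lambda>1$, the *core* $E_{\lambda,F}$ consists of the points $\mathbf x\in E$ such that $|E\cap J|\ge(1-\frac1\lambda)|J|$ whenever $\mathbf x\in J\subset F$. Put
$$\Phi_\lambda(p)=N(\lambda\tau(p))=\big(\lambda(1-p)^s-\lambda+1\big)_+^{1/s}.$$
The best previous result is
$$\mu(E_{\lambda,F})\le\Phi_\lambda\big(\mu(F\setminus E)\big). \tag{3}$$
For $s=0$ the right hand side is $\mu(E)^\lambda$, and this is the geometric KLS lemma of Nazarov, Sodin and Volberg [GL1]. The other values of $s$ are due to Bobkov and Nazarov [GL2] and to Fradelizi [GL3]. Those papers also cover $\frac12<s\le1$, which concerns only measures on a line and is not treated here. Later work carried (3) to infinite-dimensional spaces [GL4] and its log-concave case to manifolds [GL5].

To derive (3), take $A=F\setminus E$, and let $B$ be a compact subset of the core. We may assume that both have positive measure. If $J$ meets $B$, every component of $J\setminus B$ has an endpoint in the core, so $\alpha_J\le(1-\beta_J)/\lambda$. Hence (1) holds with
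$$h(x)=(1-\lambda x)_+,\qquad k(0)=1,\qquad k(y)=\frac{1-y}\lambda\quad(y>0).$$
By Observation 3 in the Appendix, (2) says that $q\le\Phi_\lambda(p)$ or $q\le1-\lambda p$. By Observation 2, the second inequality implies the first.

Thus (3) deals with the situation in which a segment containing much of $A$ must avoid $B$ altogether. The two-set lemma allows an arbitrary convex trade-off between the two proportions. This is what we shall need in §3.

**Proof of the two-set lemma:** We begin on the line. Let $\nu$ be a probability measure on $[0,L]$ with a bounded non-increasing density. Write this density, almost everywhere, as $w([t,L])$, where $w$ is a finite positive measure on $(0,L]$. By Fubini's theorem,
$$\int U\,dw=\int U'\,d\nu\qquad\text{for every Lipschitz }U\text{ with }U(0)=0. \tag{4}$$
In particular, $d\pi=t\,dw(t)$ is a probability measure, and $\nu$ is the $\pi$-average of the uniform distributions on the segments $[0,t]$. The following statement is proved in the Appendix.

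**Lemma:** *Suppose in addition that $\nu$ is $s$-concave and that its density is positive on $(0,L)$. Let $A\subset[0,L]$ be a Borel set with $\nu(A)=p\in(0,1)$ such that*
$$\nu(A\cap[t,L])\le p\,\nu([t,L])\qquad\text{for all }t\in[0,L]. \tag{5}$$
*Then, for every convex $h:[0,1]\to\mathbb R$,*
$$\int h\big(\alpha_{[0,t]}\big)\,d\pi(t)\le Th(p).$$

Condition (5) says that $A$ leans towards the heavy end of the segment. We shall find a segment on which one of our two sets does so. We cannot prescribe which one, and this is why (2) is an alternative.

We use the localization theorem of Lovász and Simonovits [ND1] in the following form, due to Fradelizi and Guédon [ND3].

*Let $s\le\frac12$, let $\mu$ be an $s$-concave probability measure on a compact convex set $F$, and let $g_1,g_2$ be bounded upper semicontinuous functions on $F$ with $\int g_i\,d\mu\ge0$. Then there is a probability measure $\nu$ on $F$ with $\int g_i\,d\nu\ge0$, $i=1,2$, which is either a point mass or is supported on a segment and has there a density $\ell^{1/s-1}$ ($e^\ell$ if $s=0$) with $\ell$ affine.*

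In the second case $\nu$ is $s$-concave, and its density is bounded, monotone, and positive inside the segment.

**Step 1:** Suppose that (1) holds, but $q>Th(p)$ and $p>Tk(q)$. The functions $Th$ and $Tk$ are non-increasing, and they are continuous on $(0,1)$ by dominated convergence. Condition (1) survives when $A$ and $B$ are made smaller. We may therefore assume that $A$ and $B$ are compact.

Replace $F$ by the convex hull of $A\cup B$, and $\mu$ by its normalized restriction to this hull. This can only increase $p$ and $q$, so both strict inequalities persist.

Now apply localization to $\mathbf 1_A-p$ and $\mathbf 1_B-q$. We get a measure $\nu$ with $\nu(A)\ge p$ and $\nu(B)\ge q$. It is not a point mass, since $A$ and $B$ are disjoint. Let $I$ be its supporting segment.

**Step 2:** We pass to a shortest subsegment, a device borrowed from [ND1] and [ND2]. Call a non-degenerate segment $J\subset I$ *good* if
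$$\nu(A\cap J)\ge p\,\nu(J)\qquad\text{and}\qquad\nu(B\cap J)\ge q\,\nu(J).$$
The segment $I$ is good. Every good segment meets both sets, so its length is at least $\operatorname{dist}(A,B)>0$. By compactness, there is a shortest good segment. Identify it with $[0,L]$ in such a way that the density is non-increasing, and replace $\nu$ by its normalized restriction to it. Put
$$P(t)=\int_t^L(\mathbf 1_A-p)\,d\nu,\qquad Q(t)=\int_t^L(\mathbf 1_B-q)\,d\nu .$$

Let $0<t<L$. Since $[t,L]$ is not good, $P(t)<0$ or $Q(t)<0$. Since $[0,t]$ is not good, $P(t)>P(0)$ or $Q(t)>Q(0)$. As $P(0),Q(0)\ge0$, the interval $(0,L)$ is covered by the two disjoint open sets
$$\{P<0,\ Q>Q(0)\}\qquad\text{and}\qquad\{Q<0,\ P>P(0)\}.$$
Hence it lies in one of them.

**Step 3:** Our assumptions are symmetric in $(A,p,h)$ and $(B,q,k)$, so suppose that it lies in the first one. Letting $t\to0$, we get $P(0)=0$. Letting $t\to L$, we get $Q(0)=0$. Thus $\nu(A)=p$, $\nu(B)=q$, and (5) holds. By (4), (1) and the Lemma,
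$$q=\int\beta_{[0,t]}\,d\pi(t)\le\int h\big(\alpha_{[0,t]}\big)\,d\pi(t)\le Th(p).$$
This contradiction proves (2).

**Sharpness:** Let $h$ be a convex decreasing bijection of $[0,1]$. Let $\mu$ be the model measure and let $A=[0,\tau(p)]$. Set $b(t)=t\,h(\min\{1,\tau/t\})$. This function vanishes on $[0,\tau]$. For almost all $t>\tau$, convexity gives
$$0\le b'(t)=h(x)-xh'(x)\le h(0)=1,\qquad x=\tau/t.$$
Cut $(\tau,\infty)$ into intervals of length $\varepsilon$. At the right end of each of them, place an open interval whose length is the corresponding increment of $b$. Let $B$ be the union of these open intervals. Then
$$b(t)-\varepsilon\le|B\cap[0,t]|\le b(t),$$
and, since $\int_0^\infty N''=1$,
$$\mu(B)=\int_0^\infty|B\cap[0,t]|\,N''(t)\,dt\ge Th(p)-\varepsilon .$$

Condition (1) needs checking only for $J=[u,t]$ with $u<\tau<t$. In that case $\frac\tau t=\frac ut\cdot1+\frac{t-u}t\,\alpha_J$. Since $h(1)=0$,
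$$|B\cap J|\le t\,h(\tau/t)\le(t-u)\,h(\alpha_J),$$
as required. Smaller values of $q$ are obtained by shrinking $B$, and the other half of (2) by exchanging the two sets.

For $s=\frac1n$, the model measure is the projection of the normalized volume of a right cone of height $n$ to its axis. Take the preimages of $A$ and $B$ in the cone. A segment not parallel to the base has the same proportions as its projection. For the other segments, $(\alpha_J,\beta_J)$ is $(1,0)$, $(0,1)$ or $(0,0)$. So (1) holds in the cone too. $\square$

Taking a hyperbola for the curve, we obtain a particularly simple statement.

**Corollary (the product inequality):** *If $\mu$ is a log-concave probability measure on $F$ and $A,B\subset F$ are disjoint Borel sets, then*
$$\mu(A)\,\mu(B)\le2\,\sup_{J\subset F}\frac{|A\cap J|}{|J|}\cdot\frac{|B\cap J|}{|J|}.$$
*The constant $2$ is the best possible.*

**Proof:** Denote the supremum by $\kappa$ and assume $p,q>0$. For each $\varepsilon>0$, condition (1) holds with $h(x)=k(x)=\frac{\kappa+\varepsilon}{x+\varepsilon}$. Since $e^{-\tau}=1-p$ and $\tau\ge p$,
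$$\frac{Th(p)}{\kappa+\varepsilon}\le\int_0^\infty\max\{1,t/\tau\}\,te^{-t}\,dt=1+e^{-\tau}\Big(1+\frac2\tau\Big)\le\frac{2-p^2}p .$$
Either half of (2) now gives $pq\le2(\kappa+\varepsilon)$.

For sharpness, take a small $\kappa>0$. Let $h(x)=\kappa/x$ on $[2\kappa,\frac12]$, and continue $h$ to $[0,1]$ along its tangent lines. This is a convex decreasing bijection of $[0,1]$ with $xh(x)\le\kappa$. Choose $p$ so that $\tau=\sqrt\kappa$. Then
$$\frac{p\,Th(p)}\kappa\ge\frac p\tau\int_{2\tau}^{1/(2\tau)}t^2e^{-t}\,dt\longrightarrow2\qquad(\kappa\to0),$$
and the second part of the theorem applies. $\square$

## §2. Dimension-free estimates for dilations of symmetric convex sets

Let $K=-K$ be convex. The core of $\mathbb R^n\setminus K$ is, up to the boundary, the complement of $(2\lambda-1)K$. So for log-concave $\mu$, after renaming the parameter, (3) becomes the inequality of Lovász and Simonovits [ND1]:
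$$1-\mu(\lambda K)\le\big(1-\mu(K)\big)^{\frac{\lambda+1}2},\qquad\lambda>1.$$
Its $s$-concave version is due to Guédon [SD1]. The extremal measure is one-sided, which suggests that even measures should do better. A needle does not inherit the symmetry, so we shall use a different partition.

**Theorem (symmetric dilations):** *Let $\mu$ be an even $s$-concave probability measure on $\mathbb R^n$, and let $K=-K$ be a closed convex set with $0<\mu(K)<1$. Then $1-\mu(\lambda K)\le\Phi_\lambda(\mu(K))$ for every $\lambda>1$. In particular, for every even log-concave $\mu$,*
$$1-\mu(\lambda K)\le\big(1-\mu(K)\big)^\lambda. \tag{6}$$

Equality holds on the line for the density $-\frac12N'(|t|)$. For $s=\frac1n$, it therefore holds for a slab in a double cone. In terms of cores, (6) replaces the exponent $\lambda$ of the geometric KLS lemma by $2\lambda-1$.

**Proof:** Put $t=1/\lambda$ and $\rho=1-\mu(\lambda K)$. We may assume $\rho>0$. By Observation 1 in the Appendix, it is enough to show that
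$$1-\mu(K)\ge M(1,\rho;t). \tag{7}$$
Passing to the linear span of the support, we may assume that $\mu$ has a density. Restricting $\mu$ to large balls and taking a limit, we may assume that its support is compact. Finally, $K$ is a decreasing limit of finite intersections of symmetric slabs. So we may assume that $K=\{\|\mathbf x\|\le1\}$, where $\|\mathbf x\|=\max_i|\ell_i(\mathbf x)|$ for finitely many non-zero linear functionals with $\ell_i\ne\pm\ell_j$ for $i\neq j$.

Consider the convex sets
$$O_i=\{\mathbf x:\ \ell_i(\mathbf x)=\|\mathbf x\|>\lambda\}.$$
Up to null sets, the sets $\pm O_i$ partition the complement of $\lambda K$. Let $\mathcal I=\{i:\mu(O_i)>0\}$ and $m_i=2\mu(O_i)/\rho$, so that $\sum_{\mathcal I}m_i=1$. For $v\in\mathbb R^{\mathcal I}$ and $i\in\mathcal I$, define the convex cell
$$C_i(v)=\{\mathbf x:\ \ell_i(\mathbf x)-v_i\ge|\ell_j(\mathbf x)|-v_j\ \text{ for all }j\in\mathcal I\}.$$
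For each $v$, the sets $\pm C_i(v)$ partition $\mathbb R^n$ up to finitely many hyperplanes. Taking $j=i$, we see that $\ell_i\ge0$ on $C_i(v)$.

**Claim:** *There is $v$ such that $\mu(C_i(v))=m_i/2$ for all $i\in\mathcal I$.*

**Proof of the claim:** We use the variational argument for power diagrams of Aurenhammer, Hoffmann and Aronov [CM2]. Let
$$W(v)=\int\max_{j\in\mathcal I}\big(|\ell_j|-v_j\big)\,d\mu+\sum_{j\in\mathcal I}m_jv_j .$$
This continuous function does not change when the same constant is added to all $v_j$. If $\min_jv_j=0$, then $W(v)\ge\sum m_jv_j$. Hence $W$ attains its minimum. The maximizing index in the integrand is unique almost everywhere, so by dominated convergence and evenness,
$$\frac{\partial W}{\partial v_i}=m_i-2\mu(C_i(v)).$$
At the minimum, all these derivatives vanish. $\square$

With this $v$, put $G_i=(1-t)C_i(v)+tO_i$. On $G_i$ we have $\ell_i>t\lambda=1$, so the sets $\pm G_i$ miss $K$. Since $O_i\subset C_i(0)$, the triangle inequality gives $G_i\subset C_i((1-t)v)$. Hence the sets $\pm G_i$ overlap only in null sets. By $s$-concavity,
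$$1-\mu(K)\ge2\sum_{i\in\mathcal I}\mu(G_i)\ge2\sum_{i\in\mathcal I}M\Big(\frac{m_i}2,\frac{\rho m_i}2;t\Big)=M(1,\rho;t).$$
This is (7). $\square$

**Corollary (sharp inverse Hölder inequalities):** *Let $\mu\ne\delta_0$ be an even log-concave probability measure, and let $\|\cdot\|$ be any norm on $\mathbb R^n$. Then the function*
$$r\longmapsto\Big[\frac1{\Gamma(r+1)}\int\|\mathbf x\|^r\,d\mu\Big]^{1/r}$$
*is non-increasing on $(-1,\infty)\setminus\{0\}$. It is constant for the density $\frac12e^{-|t|}$ on the line.*

For example, $\int\|\mathbf x\|^2d\mu\le2\big(\int\|\mathbf x\|\,d\mu\big)^2$ for every norm in every dimension.

**Proof:** The passage from (6) to moments is a classical argument of reliability theory [SD5]. Let $S(t)=\mu\{\|\mathbf x\|>t\}$. By (6), $S(t)^{1/t}$ is non-increasing. In particular, $1-S(t)=O(t)$ at zero and $S$ decays exponentially, so all moments of order $r>-1$ are finite. For any $m>0$, the function $D(t)=S(t)-e^{-t/m}$ satisfies
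$$\int\|\mathbf x\|^r\,d\mu-m^r\,\Gamma(r+1)=r\int_0^\infty t^{r-1}D(t)\,dt. \tag{8}$$
Given $r<r'$, choose $m$ so that both sides of (8) vanish. By the monotonicity of $S(t)^{1/t}$, there is $t_0\in(0,\infty)$ with $D\ge0$ to the left of $t_0$ and $D\le0$ to the right of it. Thus
$$\int_0^\infty t^{r'-1}D\,dt=\int_0^\infty t^{r-1}\big(t^{r'-r}-t_0^{r'-r}\big)D\,dt\le0.$$
Now (8) with $r'$ in place of $r$ shows that the value of our function at $r'$ is at most $m$, whatever the sign of $r'$. $\square$

**Remarks:** On the line, (6) and the corollary are classical. For Gaussian measures, the S-inequality of Latała and Oleszkiewicz [SD2] gives more than (6). Nayar and Tkocz [SD3] treated unconditional sets for the product exponential measure. Tsuji [SD4] studied the infinitesimal form of the dilation inequality. In his notation, every log-concave measure satisfies it with $\kappa=1$, while Gaussian measures and even log-concave measures on the line satisfy it with $\kappa=2$. Inequality (6) gives $\kappa=2$ for all even log-concave measures, which, as far as we know, is new.

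The recent preprint [SD6] establishes the (B)-property of even log-concave measures, that is, the log-concavity of $u\mapsto\mu(e^uK)$. That property alone does not give (6): the distribution function $t/(1+t)$ has it and violates (6).

The convexity of $K$ cannot be dropped. If $F$ is a symmetric convex body and $E=(1-\varepsilon)F$ with $\lambda\varepsilon<1$, then the core contains $(1-\lambda\varepsilon)F$. So (3) with $s=\frac1n$ is an equality for the normalized volume, although everything is symmetric.

## §3. The optimal rate for deviations of zeroes of random analytic functions

**Averages of $\log|P|$ on a segment:** We write $\langle u\rangle_E$ for the average of $u$ over a subset $E$ of a segment. We need only the following elementary relative of the Remez inequality.

**Claim:** *Let $P\not\equiv0$ be a complex polynomial of degree at most $d$ on a segment $J$, and let $E\subset J$ have positive length. Then*
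$$\max_J\log|P|-\langle\log|P|\rangle_E\le d\log\frac{2e|J|}{|E|}.$$

**Proof of the claim:** After factoring $P$, it is enough to consider $J=[0,1]$ and $P(t)=t-\zeta$. Let $\zeta'$ be the point of $J$ nearest to $\zeta$. Then
$$\frac{|t-\zeta|}{\max_J|P|}\ge|t-\zeta'|,\qquad t\in J.$$
Indeed, replacing $\zeta$ by its real part does not increase the left hand side, and for real $\zeta$ the inequality is immediate. The average of $\log|t-\zeta'|$ over a set of length $|E|$ is smallest for the interval centered at $\zeta'$, where it equals $\log\frac{|E|}{2e}$. $\square$

Consequently, if $\alpha_J,\beta_J>0$, then
$$-d\log\frac{2e}{\beta_J}\le\langle\log|P|\rangle_{B\cap J}-\langle\log|P|\rangle_{A\cap J}\le d\log\frac{2e}{\alpha_J}. \tag{9}$$

**Linear statistics of zeroes:** Let $G\subset\mathbb C$ be a domain. Let $f(\mathbf x;z)\not\equiv0$ be a polynomial of degree at most $d$ in $\mathbf x\in\mathbb R^n$, $d\ge1$, whose coefficients are analytic functions of $z\in G$. Let $\mu$ be a log-concave probability measure with a density on $\mathbb R^n$. The parameters for which $f(\mathbf x;\cdot)\equiv0$ lie in a proper algebraic set, and we exclude them from all the sets below.

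For a real test function $\psi\in C_0^\infty(G)$, $\psi\not\equiv0$, put
$$Z(\mathbf x)=\sum_{z:\,f(\mathbf x;z)=0}\psi(z)=\frac1{2\pi}\int_G\Delta\psi(z)\log|f(\mathbf x;z)|\,dm_2(z),\qquad \overline Z=\int Z\,d\mu .$$
Here zeroes are counted with multiplicities and $m_2$ is area.

**Theorem (Offord's estimate with the optimal rate):** *For every $\lambda>0$,*
$$\mu\{|Z-\overline Z|\ge\lambda\}\le16e^3\exp\Big\{-\frac{4\pi\lambda}{d\,\|\Delta\psi\|_{L^1(G)}}\Big\}.$$
*For no $\psi$ and $d$ can $4\pi$ be replaced by a larger number, even if $16e^3$ is replaced by a constant depending on $\psi$ and $d$.*

Estimates of this kind go back to Offord [OE1]; see [OE2] for the Gaussian case. For polynomial families, the bound of [GL1] is $\delta=8e^2\exp\{-2\pi\lambda/(d\|\Delta\psi\|_{L^1})\}$. The bound above equals $\delta^2/(4e)$.

**Proof:** Put $\sigma=d\|\Delta\psi\|_{L^1}/(4\pi)$. Since $\int\Delta\psi\,dm_2=0$, the positive and the negative parts of $\frac d{2\pi}\Delta\psi$ both have integral $\sigma$.

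For $a<b$, let $A=\{Z\le a\}$ and $B=\{Z\ge b\}$. Take a segment $J$ with $\alpha_J\beta_J>0$ and a point $\mathbf x_0\in A\cap J$. For all $z$ outside the discrete zero set of $f(\mathbf x_0;\cdot)$, the polynomial $f(\cdot;z)$ does not vanish identically on $J$. The function $\log|f|$ is bounded above on $J\times\operatorname{supp}\psi$. By the Claim, its average over $J$ is at least $\log|f(\mathbf x_0;z)|-d\log(2e)$, which is locally integrable in $z$. So Fubini's theorem applies.

Use the right half of (9) where $\Delta\psi>0$ and the left half where $\Delta\psi<0$. We get
$$b-a\le\langle Z\rangle_{B\cap J}-\langle Z\rangle_{A\cap J}\le\sigma\log\frac{4e^2}{\alpha_J\beta_J}.$$
Thus $\alpha_J\beta_J\le4e^2e^{-(b-a)/\sigma}$ for every segment, and the product inequality gives
$$\mu\{Z\le a\}\,\mu\{Z\ge b\}\le8e^2e^{-(b-a)/\sigma}. \tag{10}$$
For $a\ge b$ this is trivially true. Taking $a$ or $b$ to be a median, we see that $Z$ is integrable.

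Let $H(a)=\mu\{Z\le a\}$. Since $\mu\{H(Z)\le u\}\le u$ for $0<u<1$, we have $\int\log H(Z)\,d\mu\ge-1$. Substitute $a=Z(\mathbf x)$ in (10), take logarithms, and integrate in $\mathbf x$. The result is
$$\mu\{Z\ge b\}\le8e^3e^{-(b-\overline Z)/\sigma}.$$
The same argument applies to $-\psi$, and the estimate follows.

For optimality, let $\mu$ be Lebesgue measure on $[0,1]$. Exhaust in area the open sets $\{\Delta\psi<0\}$ and $\{\Delta\psi>0\}$ by finite unions of disjoint closed squares. Runge's theorem gives polynomials $g_j$ that tend in measure to $0$ on the first set and to $1$ on the second. Take $f_j(x;z)=(x-g_j(z))^d$.

The map
$$\zeta\longmapsto\log|\cdot-\zeta|-\int_0^1\log|x-\zeta|\,dx$$
from $\mathbb C$ to $L^1[0,1]$ is continuous and tends to $0$ at infinity, so it is bounded. By dominated convergence,
$$Z_j-\overline{Z_j}\longrightarrow\sigma\log\frac{1-x}x\qquad\text{in }L^1[0,1].$$
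The limit exceeds $\lambda$ on a set of measure $(1+e^{\lambda/\sigma})^{-1}$. Hence no bound $Ce^{-c\lambda/\sigma}$ with $c>1$ can hold for all $j$ and $\lambda$. $\square$

## Appendix: Proof of the lemma

We first record three facts about the model measure. Throughout, $\lambda>1$.

**Observation 1:** *If $0\le p<1$, $0<\rho\le1$, and $1-p\ge M(1,\rho;\frac1\lambda)$, then $\rho\le\Phi_\lambda(p)$.*

Write $\rho=N(\theta)$. Then $M(1,\rho;\frac1\lambda)=N(\theta/\lambda)$, so the assumption means that $\theta\ge\lambda\tau(p)$. $\square$

**Observation 2:** *The function $\Psi_\lambda(p)=\Phi_\lambda(p)-1+\lambda p$ is non-negative, and $\Psi_\lambda(p)/p$ is non-decreasing.*

We have $\Phi_\lambda'(p)=-\lambda N'(\lambda\tau)/N'(\tau)$. As long as $N(\lambda\tau)>0$,
$$\frac d{d\tau}\log\frac{N'(\lambda\tau)}{N'(\tau)}=\frac{(1-s)(1-\lambda)}{(1-s\lambda\tau)(1-s\tau)}<0,$$
and afterwards the ratio is $0$. Hence $\Psi_\lambda$ is convex. It remains to note that $\Psi_\lambda(0)=\Psi_\lambda'(0)=0$. $\square$

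**Observation 3:** *The operator $T$ takes the functions $1$, $x$, $(1-\lambda x)_+$, $(\lambda x-1)_+$ to $1$, $p$, $\Phi_\lambda(p)$, $\Psi_\lambda(p)$, respectively.*

The first three statements follow from the identity $\int_0^\infty(t-c)_+N''(t)\,dt=N(c)$ with $c=0,\tau,\lambda\tau$. The fourth follows by linearity. $\square$

We turn to the Lemma. By (4), $\int\alpha_{[0,t]}\,d\pi=p$, so for affine $h$ we have equality. A convex function on $[0,1]$ is the bounded pointwise limit of its piecewise linear interpolants at dyadic points. Each interpolant is an affine function plus a non-negative combination of functions $(\lambda x-1)_+$ with $\lambda>1$. It is therefore enough to consider $h(x)=(\lambda x-1)_+$.

Put $u(t)=\lambda|A\cap[0,t]|-t$. Let $a_j<b_j$ be the endpoints of the components of $\{u>0\}$ in $[0,L]$. Then $u(a_j)=0$, and $u(b_j)=0$ unless $b_j=L$. Set
$$m_j=\nu([a_j,L]),\qquad p_j=\frac{\nu(A\cap[a_j,b_j])}{m_j},\qquad\rho_j=\frac{\nu([b_j,L])}{m_j}.$$
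By (5), $p_j\le p$. Since the components are disjoint, $\sum_jm_jp_j\le p$. Applying (4) to $U=u_+$, we get
$$\int h\big(\alpha_{[0,t]}\big)\,d\pi=\int u_+\,dw=\sum_j\int_{a_j}^{b_j}(\lambda\mathbf 1_A-1)\,d\nu=\sum_jm_j(\lambda p_j-1+\rho_j). \tag{11}$$

We claim that $\rho_j\le\Phi_\lambda(p_j)$. If $b_j=L$, then $\rho_j=0$ and this is clear. Otherwise $A\cap[a_j,b_j]$ has the same length as $[a_j,c_j]$, where $c_j=a_j+(b_j-a_j)/\lambda$. The density is non-increasing, so $\nu([a_j,c_j])\ge m_jp_j$. Since
$$[c_j,L]=\Big(1-\frac1\lambda\Big)[a_j,L]+\frac1\lambda[b_j,L],$$
the $s$-concavity of $\nu$ yields
$$1-p_j\ge\frac{\nu([c_j,L])}{m_j}\ge M\Big(1,\rho_j;\frac1\lambda\Big).$$
The claim now follows from Observation 1.

By Observation 2, the sum in (11) is therefore at most
$$\sum_jm_j\Psi_\lambda(p_j)\le\frac{\Psi_\lambda(p)}p\sum_jm_jp_j\le\Psi_\lambda(p).$$
By Observation 3, the last quantity is $Th(p)$. $\square$

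## Related Literature

**Convex measures and partitions**

**CM1.** C. Borell, *Convex set functions in $d$-space*, Period. Math. Hungar. **6** (1975), 111–136.

**CM2.** F. Aurenhammer, F. Hoffmann and B. Aronov, *Minkowski-type theorems and least-squares clustering*, Algorithmica **20** (1998), 61–76.

**Needle decomposition**

**ND1.** L. Lovász and M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures Algorithms **4** (1993), 359–412.

**ND2.** R. Kannan, L. Lovász and M. Simonovits, *Isoperimetric problems for convex bodies and a localization lemma*, Discrete Comput. Geom. **13** (1995), 541–559.

**ND3.** M. Fradelizi and O. Guédon, *The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem*, Discrete Comput. Geom. **31** (2004), 327–335.

**The geometric KLS lemma**

**GL1.** F. Nazarov, M. Sodin and A. Volberg, *The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions*, arXiv:math/0108212.

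**GL2.** S. Bobkov and F. Nazarov, *Sharp dilation-type inequalities with fixed parameter of convexity*, Zap. Nauchn. Sem. POMI **351** (2007).

**GL3.** M. Fradelizi, *Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications*, Electron. J. Probab. **14** (2009); arXiv:0807.0080.

**GL4.** S. Bobkov and J. Melbourne, *Hyperbolic measures on infinite dimensional spaces*, arXiv:1405.2961.

**GL5.** B. Klartag, *Needle decompositions in Riemannian geometry*, Mem. Amer. Math. Soc. **249** (2017).

**Symmetric dilations and moments**

**SD1.** O. Guédon, *Kahane–Khinchine type inequalities for negative exponent*, Mathematika **46** (1999), 165–173.

**SD2.** R. Latała and K. Oleszkiewicz, *Gaussian measures of dilatations of convex symmetric sets*, Ann. Probab. **27** (1999), 1922–1938.

**SD3.** P. Nayar and T. Tkocz, *S-inequality for certain product measures*, Math. Nachr. **287** (2014).

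**SD4.** H. Tsuji, *Analytic aspects of the dilation inequality for symmetric convex sets in Euclidean spaces*, arXiv:2305.07268.

**SD5.** R. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing*, Holt, Rinehart and Winston, 1975.

**SD6.** OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, September 2026, github.com/openai/math.

**Offord's estimate**

**OE1.** A. C. Offord, *The distribution of zeros of power series whose coefficients are independent random variables*, Indian J. Math. **9** (1967), 175–196.

**OE2.** M. Sodin, *Zeros of Gaussian analytic functions*, Math. Res. Lett. **7** (2000), 371–381.
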